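\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The inversive curve-lengthening flow of spirals]{The inversive curve-lengthening flow from curves with monotone curvature}
\author{Claude}
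\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inversive curve-lengthening flow can be started from any embedded co-compact $C^{1,1}$ curve with nondecreasing, nonconstant curvature, which proves a conjecture of Andrews and Wheeler. All solutions in a homotopy class obey the same smoothing estimates and converge to loxodromes at an explicit optimal rate. The solution is unique for admissible $C^3$ initial curves, for a class of singular ones, and generically.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the inversive curve-lengthening flow
\begin{equation}\label{eq:ICLF}
\partial_tX=-Q_s\mathcal N,
\end{equation}
a M\"obius-invariant parabolic equation of sixth order introduced by Andrews and Wheeler \cite{AW}. It is defined on \emph{admissible} curves, those whose curvature $k$ has positive derivative with respect to arc length $u$. Here $ds=\sqrt{k_u}\,du$ is the invariant length element, $\mathcal N$ is the invariant normal, and $Q$ is the invariant curvature, which involves five derivatives of the curve. The curves are \emph{$L$-cocompact}: in a suitable parametrisation $X(x+1)=LX(x)$, where $L$ is a fixed M\"obius transformation.

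The main theorem of \cite{AW} says that an admissible cocompact curve with $\int Q^2\,ds<\infty$ evolves for all time and tends exponentially to a loxodrome. The hypothesis amounts to $H^5$ regularity. In \cite[Remark 3]{AW} it is conjectured that a solution exists as soon as the osculating circles are nested, that is, for $C^{1,1}$ curves with increasing curvature. We prove this, and allow circular arcs as well. Call an injective $C^{1,1}$ immersion $X:\RR\to\CC\PP^1$ a \emph{spiral} if its geodesic curvature is nondecreasing and not constant. By Lemma \ref{lem:normal}, a cocompact spiral can be written in a suitable stereographic coordinate as
\begin{equation}\label{eq:normal}
z(\phi)=-\int_\phi^\infty \E^{-w(\theta)+i\theta}\,d\theta,\qquad w\text{ nondecreasing},\qquad w(\phi+\Phi)=w(\phi)+W.
\end{equation}
Here $\phi$ is the tangent angle, $w=\log k$, and the constants $\Phi,W>0$ record $L$ and the homotopy class. We put $\vn z=\max_{[0,\Phi]}|z|$.

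\begin{theorem}\label{thm:exist}
Let $X_0$ be an $L$-cocompact spiral, with normal form $z_0$. Then \eqref{eq:ICLF} has an $L$-cocompact solution, smooth and admissible for $0<t<\infty$, whose normal form satisfies
\begin{equation}\label{eq:attain}
\vn{z(t)-z_0}\le C(z_0)\,t^{1/3}\log^{8/3}(\E/t),\qquad 0<t\le1.
\end{equation}
Parametrised by Euclidean arc length, it converges to $X_0$ as $t\to0$ in $W^{2,q}_{\mathrm{loc}}$ for every $q<\infty$.
\end{theorem}

The initial curvature may have jumps or be a Cantor function, so the initial length element may vanish identically. The proof therefore needs estimates which use nothing about the initial curve.

\begin{theorem}\label{thm:univ}
For each $p\ge0$ there is a constant $C_p$, depending only on $p$, $\Phi$ and $W$, such that every smooth admissible cocompact solution of \eqref{eq:ICLF} on $0<t<\infty$ with these values of $\Phi,W$ satisfies
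\begin{align}
|\partial_s^pQ|&\le C_p\left(t^{-1/6}\log^{2/3}(\E/t)\right)^{p+2},&&0<t\le1,\label{eq:univ}\\
\vn{w(t)-w_\infty}_{C^p}&\le C_p\E^{-\lambda t},&&t\ge1.\label{eq:rate}
\end{align}
Here $w_\infty=W\phi/\Phi+\mathrm{const}$ describes a loxodrome, and
\[
\lambda=\min_{j\ge1}\ \omega_j^2\left(1+\frac14\Big(\omega_j^2-\frac\Phi W+\frac W\Phi\Big)^2\right),\qquad \omega_j=\frac{2\pi j}{\sqrt{\Phi W}}.
\]
The rate $\lambda$ is optimal, and \eqref{eq:univ} with $p=0$ is false if the logarithm is omitted.
\end{theorem}

Translating time in \eqref{eq:rate} shows that every ancient cocompact solution is a stationary loxodrome.

Following the terminology of Gardiner and Sullivan \cite{GS}, we say that $w$ is \emph{symmetric} if it is continuous and strictly increasing, and
\[
\frac{w(\phi+a)-w(\phi)}{w(\phi)-w(\phi-a)}\to1\quad\text{as }a\to0,\text{ uniformly in }\phi.
\]
This holds for every admissible $C^3$ curve. It also holds for some curves of zero invariant length, because there are singular symmetric measures on the circle \cite{Car,AAN}.

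\begin{theorem}\label{thm:unique}
If $w_0$ is symmetric, then exactly one smooth admissible solution of the form \eqref{eq:normal} on $0<t<\infty$ satisfies $\vn{z(t)-z_0}\to0$ as $t\to0$. If $X_0$ is an admissible $C^3$ curve, this solution converges to $X_0$ in $C^3$. Moreover, the spirals from which the solution is unique form a dense $G_\delta$ among all spirals with given $\Phi,W$, in the topology of $\vn\cdot$. At each of them the solution depends continuously on the initial curve in this topology.
\end{theorem}

No bound on the derivatives of the solution as $t\to0$ is assumed in Theorem \ref{thm:unique}. We have not been able to decide whether uniqueness holds for every spiral.

We take from \cite{AW} the evolution equations, long time existence for smooth data, and the computation showing that $\int Q^2\,ds$ decreases, which we localise. The interpolation method is that of \cite{ACLF,DKS,AW}. Localised integral estimates for flows of higher order were developed by Kuwert and Sch\"atzle \cite{KS}; see also \cite{MR} for curves. Rough initial data for other such flows are treated by Koch and Lamm \cite{KL} in scale-invariant spaces, and by McCoy and Wheeler \cite{MW} in $W^{2,2}$. In those problems the leading coefficient depends only on first derivatives and is controlled by the data. For \eqref{eq:ICLF} it is a multiple of $k_u^{-3}$, and $k_u$ is initially only a measure. What makes up for this is a geometric fact, Lemma \ref{lem:arcs}: an arc on which $|Q|\ge K^2$ has invariant length at most of order $K^{-1}\log K$.

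Section \ref{sec:geom} contains this fact and the other geometry we need. In Section \ref{sec:evol} we derive the estimates of Theorem \ref{thm:univ}. Section \ref{sec:rough} proves Theorem \ref{thm:exist} and shows that a logarithmic or other unbounded factor is needed in \eqref{eq:univ}. Section \ref{sec:unique} proves Theorem \ref{thm:unique} by a blow-up argument at $t=0$.

\section{Inversive geometry of spirals}\label{sec:geom}

Unless stated otherwise, positive constants $c,C$ in Sections \ref{sec:geom} and \ref{sec:evol} depend only on $\Phi$ and $W$.

\subsection{Co-compact spirals}

Monotonicity of the curvature is M\"obius invariant for $C^{1,1}$ curves too. Indeed, if the spherical metric is $\gamma^{-2}|dz|^2$, the geodesic curvature is $\gamma k+\langle\nabla\gamma,\mathbf n\rangle$, where $k$ and $\mathbf n$ are Euclidean. The Hessian of $\gamma$ is a multiple of the identity, so the distributional derivative of this function is $\gamma\,dk$. Thus monotonicity is preserved by rotations of the sphere and by similarities, which generate the M\"obius group. The next lemma extends \cite[Lemma 3 and Corollary 4]{AW}.

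\begin{lemma}\label{lem:normal}
After a M\"obius transformation, an $L$-cocompact spiral has the form \eqref{eq:normal}, and $Lz=\E^{-W+i\Phi}z$.
\end{lemma}

\begin{proof}
Being injective, the curve misses the fixed points of $L$. Put one of them at infinity, so that $Lz=az+b$ and $k(x+1)=k(x)/|a|$. Since $k$ is monotone and not constant, $|a|\ne1$. So $L$ has two fixed points, and we may arrange that $b=0$ and $|a|=\E^{-W}<1$. Then $\E^Wk(x)\ge k(x)$ gives $k\ge0$. A zero of $k$ would force $k\equiv0$, so $k>0$. Hence the tangent angle is a parameter, $z_\phi=\E^{i\phi}/k$, and $z\to0$ as $\phi\to\infty$.
\end{proof}

Fix $\Phi,W$, and let $\cS$ be the set of all curves \eqref{eq:normal}, embedded or not, with distance $\vn{z-\tilde z}$. We write $r=\E^{-w}$, and $w(I)$ for the increment of $w$ over an interval $I$. Since $r=\E^{-i\phi}z_\phi$, integration by parts gives
\begin{equation}\label{eq:test}
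\left|\int\chi\,(r-\tilde r)\,d\phi\right|\le C\Var(\chi)\vn{z-\tilde z}
\end{equation}
for any $\chi$ of bounded variation on $\RR$ with support in $[-4\Phi,4\Phi]$. The choice $\chi=1_{[0,\Phi]}$ shows that $w$ is uniformly bounded on $[0,\Phi]$ for $z$ near a given $z_0$. The choice $\chi=(r-\tilde r)1_{[0,\Phi]}$ then gives
\begin{equation}\label{eq:L2w}
\int_0^\Phi(w-\tilde w)^2\,d\phi\le C(z_0)\vn{z-\tilde z}\qquad\text{for $z,\tilde z$ near $z_0$}.
\end{equation}

\begin{lemma}\label{lem:gap}
A curve $z_0\in\cS$ is a spiral if and only if there are $\varepsilon>0$ and a ball $\cU\subset\cS$ about $z_0$ in which
\begin{equation}\label{eq:gap}
w(\phi+2\pi-\varepsilon)-w(\phi)\ge\varepsilon\quad\text{for all }\phi.
\end{equation}
\end{lemma}

\begin{proof}
If there are no such $\varepsilon$ and $\cU$, then by \eqref{eq:L2w} and periodicity $w_0$ is constant on an open interval of length $2\pi$. So $z_0$ contains a full circle and is not injective. Conversely, for $a<b$,
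\[
\im\left(\E^{-ia}(z(b)-z(a))\right)=r(b^-)(1-\cos(b-a))+\int_{(a,b)}(1-\cos(\theta-a))\,|dr|.
\]
This vanishes only if $b\ge a+2\pi$ and $r$ is constant on $(a,a+2\pi)$, which \eqref{eq:gap} excludes.
\end{proof}

We always take $\cU$ small enough that $w$ is uniformly bounded on $[0,\Phi]$ and \eqref{eq:L2w} holds in $\cU$.

\subsection{Structure equations}

In the rest of this section $z\in\cS$ is smooth and admissible, so $w_\phi>0$. Lengths of arcs are measured by $ds$, and $\ell$ is the length of a period. With $v=w_\phi^{-1/2}$ we have $\phi_s=v$ and $w_s=1/v$. By the Cauchy--Schwarz inequality, an arc $J$ with angle interval $I$ satisfies
\begin{equation}\label{eq:CS}
|J|^2\le|I|\,w(I),\qquad\text{and in particular}\qquad\ell\le\bar\ell:=\sqrt{\Phi W}.
\end{equation}
The Serret--Frenet equation of \cite{AW} says that the Schwarzian derivative of $z$ with respect to $s$ is $2Q+i$. Equivalently, $\psi=z_s^{-1/2}$ satisfies
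\begin{equation}\label{eq:Hill}
\psi_{ss}+\left(Q+\tfrac i2\right)\psi=0,\qquad\psi(s+\ell)=\E^{\zeta}\psi(s),\qquad\zeta=\tfrac12(W-i\Phi).
\end{equation}
We have $\psi=y\E^{-i\phi/2}$, where $y^2=k/v=k_s$. Put $\alpha=y_s/y$ and $P=\psi_s/\psi=\alpha-\frac i2v$. These functions are periodic, and $P_s+P^2+Q+\frac i2=0$. The real and imaginary parts of this equation are
\begin{equation}\label{eq:Ric}
\frac{y_{ss}}y=\alpha_s+\alpha^2=\frac{v^2}4-Q,\qquad v_s=1-2\alpha v.
\end{equation}
In the angle parameter they become
\begin{equation}\label{eq:Qv}
2\alpha=\frac1v-v_\phi,\qquad Q=\frac12vv_{\phi\phi}-\frac14v_\phi^2+\frac{v_\phi}v+\frac14\left(v^2-v^{-2}\right).
\end{equation}

\subsection{Arcs with large invariant curvature}

We first show that $Q$ is far from constant on a short curve.

\begin{lemma}\label{lem:short}
There is $\ell_0>0$ such that $\osc Q\ge c\ell^{-2}$ whenever $\ell\le\ell_0$.
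\end{lemma}

\begin{proof}
Suppose $Q<0$ everywhere. By \eqref{eq:Ric}, $y$ is convex. It tends to zero as $s\to-\infty$, so $\alpha\ge0$. Hence $v_s\le1$ and $\osc v\le\ell$. But $\max v\ge\Phi/\ell$ and $\min v\le\ell/W$, which is a contradiction for small $\ell$.

So $\max Q=b^2$ with $b$ real. The periodic function $\chi=\E^{-\zeta s/\ell}\psi$ satisfies
\[
\left((\partial_s+\zeta/\ell)^2+b^2\right)\chi=\left(b^2-Q-\tfrac i2\right)\chi.
\]
The $j$th Fourier multiplier on the left is the product of the two numbers $(\zeta+2\pi ij)/\ell\pm ib$, each of which has real part $W/(2\ell)$. Taking $L^2$ norms gives $W^2/(4\ell^2)\le\osc Q+\frac12$.
\end{proof}

\begin{defn}
Let $B\ge1$ and $\delta>0$. A curve in $\cS$ is \emph{$(B,\delta)$-doubling} if $w(I)\le Bw(I')+\delta^2/|I|$ for all adjacent intervals $I,I'$ of equal length at most $\Phi$.
\end{defn}

Every curve is $(1,\bar\ell)$-doubling, and this case suffices for Theorems \ref{thm:exist} and \ref{thm:univ}. Small $\delta$ is needed for uniqueness.

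\begin{lemma}\label{lem:arcs}
There is $C_0$ with the following property. If the curve is $(B,\delta)$-doubling, $K\ge\max\{1,C_0/\ell\}$, and $|Q|\ge K^2$ on an arc $J$, then $|J|\le C(B)K^{-1}\log(\E+\delta K)$.
\end{lemma}

\begin{proof}
Suppose first that $Q\ge K^2$ on $J$. On a subarc where $|\phi-\phi_0|\le\pi/2$, the function $\chi=\re(\E^{i\phi_0/2}\psi)$ is positive and at least $|\im(\E^{i\phi_0/2}\psi)|$. So \eqref{eq:Hill} gives $\chi_{ss}\le-(K^2-\frac12)\chi$, and by Sturm comparison the subarc has length at most $2\pi/K$. An arc of length at most $\ell$ is a union of $\lceil\Phi/\pi\rceil$ such subarcs. Hence $\min\{|J|,\ell\}\le C/K$, and $|J|\le C/K$ if $C_0>C$.

Now suppose $Q\le-K^2$ on $J$, and let $l=|J|$. If $l\ge\ell$, then $Q\le-K^2$ everywhere, and $\alpha\ge0$ as in the last proof. At a minimum of $\alpha$, \eqref{eq:Ric} gives $\alpha\ge K$. Then $W/2=\int_0^\ell\alpha\,ds\ge K\ell$, which is false if $C_0>W/2$. So $l<\ell$, and $k$ varies on $J$ by a factor of at most $\E^W$.

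Since $y_{ss}\ge K^2y$, there is a half of $J$ on which $y$ increases away from the midpoint of $J$. Divide this half into an inner arc $J'$ and an outer arc $J''$, each of length $l/4$. Translation from $J'$ to $J''$ multiplies $y$ by at least $\cosh(Kl/4)$. It therefore divides $v=k/y^2$ by at least
\[
\Theta=\E^{-W}\cosh^2(Kl/4).
\]
Assume $\Theta\ge1$. Let $I'$ be the angle interval of $J'$, and $I$ the adjacent interval of the same length on the side of $J''$. Then $I$ contains the angle interval of $J''$, so
\[
\Theta w(I')\le w(I)\le Bw(I')+\delta^2/|I'|.
\]
By \eqref{eq:CS}, $\Theta\le B+16\delta^2/l^2$, which is also true when $\Theta<1$. Thus either $Kl\le1$ or $\Theta\le B+16\delta^2K^2$.
\end{proof}

\subsection{From invariant to Euclidean bounds}

\begin{lemma}\label{lem:compact}
A positive lower bound for $\ell$ and bounds for $Q$ and all its $s$-derivatives imply bounds for $w_\phi$, $1/w_\phi$ and all their $\phi$-derivatives.
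\end{lemma}

\begin{proof}
Dilate the curve so that $\vn\psi_{C^1[0,\ell]}=1$; this does not change $w_\phi$. By \eqref{eq:Hill} and interpolation, $(\E^W-1)k(0)=\int_0^\ell|\psi|^2\,ds$ lies between two positive constants. The same is then true of $k$ on $[0,\ell]$. Since $k=|\psi|^2v\le2|\psi||\psi_s|$, the function $|\psi|$ is bounded below. Hence $P$, $v$ and $1/v$ are bounded, and differentiating \eqref{eq:Ric} bounds their derivatives.
\end{proof}

The next estimate has the correct scaling and needs no lower bound for $\ell$. It is here that embeddedness enters the analysis.

\begin{lemma}\label{lem:P}
If \eqref{eq:gap} holds and $|Q|\le K^2$ with $K\ge1$, then $|P|\le C(\varepsilon)K$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such curves with $M/K\to\infty$, where $M=\max|P|=|P(s_0)|$. At $s_0$ we have
\[
0=\re(\bar PP_s)=-M^2\alpha-\re\left(\bar P(Q+\tfrac i2)\right),
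\]
so $|\alpha|\le2K^2/M$. As $\im P<0$, it follows that $P(s_0)/M\to-i$. By \eqref{eq:Hill}, $\psi(s_0+\xi/M)/\psi(s_0)\to1-i\xi$ in $C^1_{\mathrm{loc}}$, and so $v(s_0+\xi/M)/M\to2/(1+\xi^2)$. On the arc $|\xi|\le N$ the increment of $\phi$ tends to $4\arctan N$, while that of $w$ is $O(M^{-2})$. For large $N$ this contradicts \eqref{eq:gap}.
\end{proof}

\section{The evolution equations and universal estimates}\label{sec:evol}

\subsection{Two parametrisations of the flow}

Write $Q_p=\partial_s^pQ$. By \cite[Section 3.1]{AW}, under \eqref{eq:ICLF} we have $\partial_t\,ds=-\mathcal C\,ds$ and $[\partial_t,\partial_s]=\mathcal C\partial_s$, where
\[
\mathcal C=F_s-Q_1^2,\qquad F=\tfrac12Q_3+2QQ_1,
\]
and
\begin{equation}\label{eq:Qt}
\partial_tQ=\tfrac14Q_6+2QQ_4+3Q_1Q_3+2Q_2^2+(4Q^2+1)Q_2+2QQ_1^2.
\end{equation}

Time derivatives of $z$, $r$ and $w$ will instead be taken at fixed $\phi$. Since $\mathcal N=iz_s=irv\E^{i\phi}$ and $z_{t\phi}$ is parallel to $\E^{i\phi}$, we have $z_t=(h_\phi-ih)\E^{i\phi}$ and $r_t=h_{\phi\phi}+h$, with $h=rvQ_1$. That is,
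\begin{align}
z_t&=(Q_2-2\bar PQ_1)\,r\E^{i\phi},\label{eq:zt}\\
w_t&=-\left((\partial_\phi-w_\phi)^2+1\right)(v^2Q_\phi).\label{eq:wt}
\end{align}
By \eqref{eq:Qv}, this is a scalar quasilinear parabolic equation for $w$, with leading term $\frac14v^6\partial_\phi^6w$. A smooth solution of it gives one of \eqref{eq:ICLF} after a reparametrisation. For smooth admissible data the smooth solution is unique and depends continuously on the data, by standard parabolic theory. It exists for all positive time by \cite[Proposition 10]{AW}.

From now on a \emph{solution} is a smooth family of admissible curves $z(t)\in\cS$, $0<t<\infty$, satisfying \eqref{eq:wt}. It \emph{starts from} $z_0$ if $\vn{z(t)-z_0}\to0$ as $t\to0$.

We have $\ell'=\int_0^\ell Q_1^2\,ds\ge(\osc Q)^2/\ell$. By Lemma \ref{lem:short}, $\ell'\ge c\ell^{-5}$ while $\ell\le\ell_0$. Thus every solution satisfies
\begin{equation}\label{eq:length}
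\ell(t)\ge ct^{1/6},\qquad0<t\le1.
\end{equation}

\subsection{Local \texorpdfstring{$L^2$}{L2} bound on the invariant curvature}

Measure $s$ from a base point which moves along the curve with invariant speed $F$. Its position at one positive time can be prescribed. In the parametrisation \eqref{eq:ICLF} we then have $\partial_ts=-F+\int_0^sQ_1^2\,ds$. For $\rho>0$ let
\[
\eta=(\pi\rho)^{-1}\sech(s/\rho),\qquad\langle f\rangle=\int_\RR f\eta\,ds.
\]
Then $\langle1\rangle=1$ and $|\partial_s^j\eta|\le C_j\rho^{-j}\eta$. The nonlocal term has a favourable sign, since $\eta_s\int_0^sQ_1^2\,ds\le0$. So for periodic $f\ge0$,
\begin{equation}\label{eq:weight}
\frac d{dt}\langle f\rangle\le\int_\RR\left((\partial_tf-\mathcal Cf)\eta-Ff\eta_s\right)ds=\langle\partial_tf+Ff_s+Q_1^2f\rangle.
\end{equation}
On an interval of length $\rho$ the weight varies by a factor of at most $\E$. We can therefore obtain weighted inequalities by summing unweighted ones over such intervals.

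\begin{lemma}\label{lem:energy}
With absolute constants,
\[
\frac d{dt}\langle Q^2\rangle\le-\langle Q^2Q_1^2\rangle+C\rho^{-2}\langle Q^4\rangle+C(\rho^{-6}+\rho^{-2})\langle Q^2\rangle.
\]
\end{lemma}

\begin{proof}
For $f=Q^2$, the last integrand in \eqref{eq:weight} is, by \eqref{eq:Qt},
\begin{multline*}
\tfrac12QQ_6+4Q^2Q_4+7QQ_1Q_3+4QQ_2^2+8Q^3Q_2+9Q^2Q_1^2+2QQ_2\\
=\tfrac12QQ_6-5QQ_1Q_3-15Q^2Q_1^2+2QQ_2+H_s,
\end{multline*}
where
\[
H=4Q^2Q_3+4QQ_1Q_2-\tfrac43Q_1^3+8Q^3Q_1=\tfrac23Q^2Q_3+8Q^3Q_1-8(QQ_1^2)_s+\tfrac{10}9(Q^3)_{sss}.
\]
Integration by parts and Young's inequality give, for any $\theta>0$,
\begin{align*}
\langle H_s\rangle&\le C\left\langle\rho^{-1}Q^2|Q_3|+\rho^{-1}|Q^3Q_1|+\rho^{-2}|Q|Q_1^2+\rho^{-4}|Q|^3\right\rangle\\
&\le\theta\langle Q_3^2+Q^2Q_1^2\rangle+C_\theta\langle\rho^{-2}Q^4+\rho^{-4}Q_1^2+\rho^{-6}Q^2\rangle,\\
\langle QQ_6\rangle&\le-(1-\theta)\langle Q_3^2\rangle+C_\theta\langle\rho^{-2}Q_2^2+\rho^{-4}Q_1^2+\rho^{-6}Q^2\rangle,\\
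2\langle QQ_2\rangle&\le C\rho^{-2}\langle Q^2\rangle.
\end{align*}
Interpolation on intervals of length $\rho$ bounds $\langle\rho^{-2}Q_2^2+\rho^{-4}Q_1^2\rangle$ by an arbitrarily small multiple of $\langle Q_3^2\rangle$ plus a multiple of $\rho^{-6}\langle Q^2\rangle$. Finally, as in \cite[Proposition 6]{AW},
\[
\tfrac12Q_3^2+5QQ_1Q_3+15Q^2Q_1^2\ge\tfrac1{22}Q_3^2+\tfrac54Q^2Q_1^2.\qedhere
\]
\end{proof}

Lemma \ref{lem:arcs} provides a Poincar\'e inequality which lets the first term in Lemma \ref{lem:energy} dominate the others.

\begin{proposition}\label{prop:L2}
Let $T\le1$, and suppose a solution is $(B,\delta)$-doubling for $0<t\le T$. Put $\Lambda=\log(\E+\delta T^{-1/6})$ and $\rho=T^{1/6}\Lambda^{2/3}$. Then for $T/2\le t\le T$, every arc $J$ of length $\rho$ has $\int_JQ^2\,ds\le C(B)T^{-1/2}\Lambda^2$.
\end{proposition}

\begin{proof}
Constants may depend on $B$. Write $E=\langle Q^2\rangle=2K^4$ and $K=\kappa T^{-1/6}\Lambda^{1/3}$. Consider a time in $[T/4,T]$ at which $\kappa\ge A$, where $A$ is a large constant. Then $K\ge\max\{1,\rho^{-1},C_0/\ell\}$ by \eqref{eq:length}, and
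\[
\log(\E+\delta K)\le\Lambda+\log(\kappa\Lambda^{1/3})\le C\Lambda\kappa^{1/2}.
\]
By Lemma \ref{lem:arcs}, the function $g=(Q^2-K^4)_+$ has a zero on every arc of length $l=C\kappa^{-1/2}\rho$. For large $A$ we have $l\le\rho$, so
\[
\langle g^2\rangle\le Cl^2\langle g_s^2\rangle\le C\kappa^{-1}\rho^2\langle Q^2Q_1^2\rangle.
\]
Since $Q^2\le g+E/2$ and $E^2\le\langle Q^4\rangle$, we have $\langle Q^4\rangle\le4\langle g^2\rangle$. Also $(\rho^{-6}+\rho^{-2})E\le\rho^{-2}E^2$. For large $A$, Lemma \ref{lem:energy} now gives
\[
E'\le(C-c\kappa)\rho^{-2}\langle Q^4\rangle\le-\rho^{-2}E^2.
\]
Hence for $T/2\le t\le T$,
\[
E\le\max\left\{2A^4T^{-2/3}\Lambda^{4/3},\ 4\rho^2/T\right\}\le CT^{-2/3}\Lambda^{4/3}.
\]
Choosing the base point to lie in $J$ at time $t$, we obtain $\int_JQ^2\,ds\le C\rho E$.
\end{proof}

\subsection{Pointwise bounds on all derivatives}

\begin{lemma}\label{lem:higher}
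Let $K\ge1$ and $T\ge K^{-6}$. Suppose that for $T-\frac12K^{-6}\le t\le T$ every arc of length $1/K$ has $\int Q^2\,ds\le AK^3$. Then $|Q_p|\le C(p,A)K^{p+2}$ at time $T$, for every $p\ge0$.
\end{lemma}

\begin{proof}
Replace $s,t,Q$ by $Ks,K^6t,K^{-2}Q$. This preserves \eqref{eq:weight}, and changes \eqref{eq:Qt} only by multiplying the linear term $Q_2$ by $K^{-4}\le1$. Take $\rho=1$, $p\ge1$ and $E_p=\langle Q_p^2\rangle$. Induction with the commutator shows, as in \cite[Lemma 8]{AW}, that $\partial_tQ_p-\frac14Q_{p+6}-K^{-4}Q_{p+2}$ is a linear combination of products $Q_iQ_j$ with $i+j=p+4$ and $Q_iQ_jQ_m$ with $i+j+m=p+2$.

Use \eqref{eq:weight} and integrate by parts. We find that $E_p'+\frac12E_{p+3}$ is bounded above by a finite sum of terms $C\langle|Q_{i_1}\cdots Q_{i_n}|\rangle$ with $n=2,3,4$. The total order $N=i_1+\dots+i_n$ is at most $2p+5$, $2p+4$, $2p+2$ respectively. Each order is at most $p+3$ if $n=2$, and at most $p+2$ otherwise. On a unit interval $J$ we have $\int_JQ^2\,ds\le A$, so the H\"older and Gagliardo--Nirenberg inequalities give
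\[
\int_J|Q_{i_1}\cdots Q_{i_n}|\,ds\le C\left(1+\vn{Q_{p+3}}_{L^2(J)}\right)^{\frac{N+n/2-1}{p+3}}.
\]
In every case the exponent is less than $2$. Applying Young's inequality and summing with weights gives $E_p'\le-\frac14E_{p+3}+C$. The same interpolation and Jensen's inequality give $E_p\le C(1+E_{p+3})^{p/(p+3)}$. Thus $E_p'\le-cE_p^{1+3/p}+C$, and $E_p\le C$ after time $\frac12$. The base point and $p$ are arbitrary, so the Sobolev inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:point}
Under the hypotheses of Proposition \ref{prop:L2}, $|Q_p|\le C(p,B)(T^{-1/6}\Lambda^{2/3})^{p+2}$ at time $T$. In particular \eqref{eq:univ} holds for every solution.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:higher} with $K=T^{-1/6}\Lambda^{2/3}$. For \eqref{eq:univ}, take $B=1$ and $\delta=\bar\ell$.
\end{proof}

Combining this with \eqref{eq:length}, Lemma \ref{lem:compact} and translation in time, we obtain the following.

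\begin{corollary}\label{cor:smooth}
For each $t_0>0$, the functions $w_\phi$, $1/w_\phi$, $w_t$ and all their derivatives are bounded on $t\ge t_0$, uniformly over all solutions in $\cS$.
\end{corollary}

\subsection{The rate of convergence}

\begin{proposition}\label{prop:rate}
The estimate \eqref{eq:rate} holds, and there are solutions which converge no faster.
\end{proposition}

\begin{proof}
The function $\mu=w_\phi-W/\Phi$ has period $\Phi$ and mean zero. We linearise its equation at $\mu=0$, where $v=v_*=\sqrt{\Phi/W}$. Perturb $v$ by $v_*g$, with $g$ a multiple of $\E^{2\pi ij\phi/\Phi}$, so that $\partial_s$ acts as $i\omega_j$. By \eqref{eq:Qv} the perturbations of $\mu$ and $Q$ are $-2g/v_*^2$ and $\frac12\beta g$, where $\beta=(i\omega_j+1/v_*)^2+v_*^2$. By \eqref{eq:wt} the perturbation of $\mu_t$ is $\omega_j^2|\beta|^2g/(2v_*^2)$. So the linearised operator $\mathcal L$ multiplies the $j$th mode by $-\frac14\omega_j^2|\beta|^2$. Since
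\[
|\beta|^2=(\omega_j^2-v_*^2+v_*^{-2})^2+4,
\]
its largest eigenvalue on functions of mean zero is $-\lambda$.

For $t\ge1$, Corollary \ref{cor:smooth} and interpolation give
\begin{equation}\label{eq:remainder}
\vn{\mu_t-\mathcal L\mu}_{H^p}\le C_p\vn\mu_{C^{p+6}}^2\le C_p\vn\mu_{L^2}^{3/2},\qquad
\frac d{dt}\vn\mu_{H^p}\le-\lambda\vn\mu_{H^p}+C_p\vn\mu_{L^2}^{3/2}.
\end{equation}
Taking $p=0$, we find $\varepsilon_0>0$ such that $\vn{\mu(t_0)}_{L^2}\le\varepsilon_0$ implies $\vn{\mu(t)}_{L^2}\le2\vn{\mu(t_0)}_{L^2}\E^{-\lambda(t-t_0)}$ for $t\ge t_0$.

If $Q$ is constant, then \eqref{eq:Hill} and $|\E^\zeta|>1$ force $\psi$ to be a single exponential, so $v$ is constant and $\mu=0$. By compactness there is thus $\varepsilon_1>0$ such that, for $t\ge1$, the inequality $\int_0^\ell Q_1^2\,ds\le\varepsilon_1$ implies $\vn\mu_{L^2}\le\varepsilon_0$. Since $\ell'=\int_0^\ell Q_1^2\,ds$ and $\ell\le\bar\ell$, this occurs by time $1+\bar\ell/\varepsilon_1$. Hence $\vn\mu_{L^2}\le C\E^{-\lambda t}$ for $t\ge1$. By \eqref{eq:remainder} the same decay holds in each $H^p$, and by \eqref{eq:wt} it holds for $w_t$. Integration in time gives \eqref{eq:rate}.

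Finally, let $j$ attain the minimum defining $\lambda$, and take $\mu(0)=\epsilon\cos(2\pi j\phi/\Phi)$ with $\epsilon$ small. By continuous dependence on smooth data, \eqref{eq:remainder} holds for all $t\ge0$ with constants independent of $\epsilon$. So $\vn\mu_{L^2}\le C\epsilon\E^{-\lambda t}$, and the $j$th Fourier coefficient satisfies $|\frac d{dt}(\E^{\lambda t}\hat\mu_j)|\le C\epsilon^{3/2}\E^{-\lambda t/2}$. For small $\epsilon$, $\E^{\lambda t}\hat\mu_j$ therefore has a nonzero limit.
\end{proof}

\section{Flow of irregular spirals}\label{sec:rough}

Fix a spiral $z_0\in\cS$ and a ball $\cU$ as in Lemma \ref{lem:gap}. Constants may now depend on $z_0$. By \eqref{eq:zt} and Lemma \ref{lem:P}, if $z(t)\in\cU$, $K\ge1$, and $|Q_p|\le CK^{p+2}$ for $p\le2$, then
\begin{equation}\label{eq:speed}
|P|\le CK,\qquad\vn{z_t}\le CK^4.
\end{equation}
By \eqref{eq:univ} we can take $K=t^{-1/6}\log^{2/3}(\E/t)$, and then $K^4$ is integrable at $t=0$.

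\begin{proposition}\label{prop:limit}
Suppose $z_0^j\to z_0$ in $\cS$, and $z^j$ is a solution starting from $z_0^j$. Then a subsequence converges, smoothly on compact subsets of $t>0$ and uniformly in $\vn\cdot$ on $0<t\le1$, to a solution satisfying \eqref{eq:attain}. In particular every solution starting from $z_0$ satisfies \eqref{eq:attain}.
\end{proposition}

\begin{proof}
For large $j$, $z_0^j$ lies in the ball concentric with $\cU$ of half the radius. As long as $t\le1$ and $z^j$ has stayed in $\cU$, integration of \eqref{eq:speed} gives
\[
\vn{z^j(t)-z^j_0}\le Ct^{1/3}\log^{8/3}(\E/t).
\]
So there is $T_0>0$, independent of $j$, such that $z^j(t)\in\cU$ and this estimate holds for $t\le T_0$. In particular $w^j(0,T_0)$ is bounded. Corollary \ref{cor:smooth} now bounds $w^j$ and all its derivatives on compact subsets of $\RR\times(0,\infty)$. This extends the estimate to $t\le1$, and the Arzel\`a--Ascoli theorem gives the required subsequence.
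\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Convolve $w_0$ with Gaussians of variance tending to zero. The resulting functions $w_0^j$ are smooth, have positive derivative, and satisfy the periodicity in \eqref{eq:normal}. The corresponding curves are admissible and converge to $z_0$. Apply Proposition \ref{prop:limit} to their smooth solutions.

By \eqref{eq:L2w}, the monotone functions $w(t)$ converge to $w_0$ at each of its continuity points, and they are locally uniformly bounded. Hence the Euclidean arc length $\int_0^\phi r\,d\theta$ and its inverse converge locally uniformly. As a function of arc length, the curvature then converges locally boundedly almost everywhere. This gives convergence in $W^{2,q}_{\mathrm{loc}}$.
\end{proof}

We will use \eqref{eq:test} in the following form. If $\chi$ is continuous and piecewise linear with support in $[-4\Phi,4\Phi]$, then $\int\chi\,|dr|=\int\chi'r\,d\phi$, so
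\begin{equation}\label{eq:mass}
\left|\int\chi\,|dr|-\int\chi\,|dr_0|\right|\le C\Var(\chi')\vn{z-z_0}.
\end{equation}
The next result completes the proof of Theorem \ref{thm:univ}.

\begin{proposition}\label{prop:log}
Suppose $w_0$ is constant on an interval $(-a,0)$ and jumps at $0$. Then $t^{1/3}\max|Q|$ is unbounded as $t\to0$, for every solution starting from $z_0$.
\end{proposition}

\begin{proof}
Suppose it is bounded, and put $\sigma=t^{1/6}$. Lemma \ref{lem:higher} and \eqref{eq:speed} give $|P|\le C/\sigma$ and $\vn{z(t)-z_0}\le C\sigma^2$ for small $t$. Apply \eqref{eq:mass} to the tent function of height one on $[-N\sigma^2,N\sigma^2]$, where $N$ is large and fixed. It shows that $w$ increases by at least $c$ on this interval, so $v\le C\sigma$ at some point of it. By \eqref{eq:Qv}, $v_\phi\ge-C/\sigma$. Hence $v(\phi)\le C|\phi|/\sigma$ for $\phi\le-N\sigma^2$. Now apply \eqref{eq:mass} to the tent function on $[-a,0]$, whose integral against $|dr_0|$ is zero:
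\[
C\sigma^2\ge\int_{-a/2}^{-N\sigma^2}\frac{|\phi|}{v^2}\,d\phi\ge c\sigma^2\log\frac a{2N\sigma^2}.
\]
This is false for small $\sigma$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We first remove the logarithm when $dw_0$ is a doubling measure. This allows us to blow up an arbitrary solution at $t=0$. For symmetric $w_0$ all blow-ups turn out to be trivial, and an energy estimate then applies to the difference of two solutions.

\subsection{Scale-invariant bounds}

\begin{proposition}\label{prop:typeI}
Suppose $w_0$ is continuous and strictly increasing, and $w_0(I)\le B_0w_0(I')$ for all adjacent intervals of equal length at most $\Phi$. Then for small $t$, every solution starting from $z_0$ satisfies
\[
\vn{z(t)-z_0}\le Ct^{1/3},\qquad|P|\le Ct^{-1/6},\qquad|Q_p|\le C_pt^{-(p+2)/6}.
\]
\end{proposition}

\begin{proof}
Let $I,I'$ be adjacent intervals of length $a\le\Phi$. By periodicity we may assume that they meet in $[0,\Phi]$. Write $3I$ and $\frac13I'$ for their concentric dilates. Since $|dr|=r\,dw$, two applications of \eqref{eq:mass} with $\Var(\chi')\le C/a$ give, for $z=z(t)\in\cU$,
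\[
w(I)\le Cw_0(3I)+\frac Ca\vn{z-z_0}\le Cw_0(\tfrac13I')+\frac Ca\vn{z-z_0}\le Cw(I')+\frac Ca\vn{z-z_0}.
\]
Put $d(t)=t^{1/3}+\int_0^t\vn{z_t}\,dt$. By \eqref{eq:univ} and \eqref{eq:speed}, $d$ is finite and tends to zero with $t$. We have just shown that the solution is $(C,C\sqrt{d(t)})$-doubling on $(0,t]$. Since $t^{-1/6}\sqrt d\ge1$, Corollary \ref{cor:point} and \eqref{eq:speed} give
\[
d'\le Ct^{-2/3}\log^{8/3}\left(\E+Ct^{-1/6}\sqrt d\right)\le Ct^{-5/6}\sqrt d.
\]
Hence $\sqrt d\le Ct^{1/6}$. So $\Lambda$ is bounded in Corollary \ref{cor:point}, and the three estimates follow.
\end{proof}

\subsection{A Liouville theorem}

The blow-up limits solve an equation for which the $L^2$ distance to a linear function is nonincreasing.

\begin{lemma}\label{lem:Liouville}
Let $f$ be smooth on $\RR\times(0,\infty)$, with $f_x>0$, and suppose
\[
f_\tau=-\tfrac12(V^3V_{xxx})_{xx},\qquad V=f_x^{-1/2}.
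\]
If $|f-x|\le C\tau^{1/6}$, $V\ge c$, and $|\partial_x^pV|\le C_p\tau^{-p/6}$ for all $p\ge0$, then $f=x$.
\end{lemma}

\begin{proof}
Let $g=f-x$, and note that $V^3g_{xx}=-2V_x$. Let $\chi(x)=\chi_0(x/R)$, where $R\ge1$ and $\chi_0\ge0$ is a compactly supported smooth function equal to one on $[-1,1]$. Then
\[
\frac d{d\tau}\int g^2\chi\,dx=-\int(g\chi)_{xx}V^3V_{xxx}\,dx=-2\int V_{xx}^2\chi\,dx-e_R(\tau),
\]
where
\[
e_R=\int\left(2\chi_xV_xV_{xx}+(2g_x\chi_x+g\chi_{xx})V^3V_{xxx}\right)dx.
\]
The hypotheses give $|e_R|\le C(\tau^{-1/2}+\tau^{-1/3})$, uniformly in $R$, and
\[
\int g^2\chi\,dx\le\int_0^\tau|e_R|\,d\tau.
\]
Letting $R\to\infty$ shows that $g(\cdot,\tau)\in L^2(\RR)$ for each $\tau$. All its derivatives are bounded, so they tend to zero as $|x|\to\infty$. Hence $e_R(\tau)\to0$ for each $\tau$. Letting $R\to\infty$ again, dominated convergence gives $g=0$.
\end{proof}

\subsection{Blow-up at the initial time}

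Let $w_0$ be symmetric, so that Proposition \ref{prop:typeI} applies. Take any $\phi_j\in[0,\Phi]$ and $t_j\to0$. Define positive numbers $\sigma,a,b$, depending on $j$, by
\[
\sigma=t_j^{1/6},\qquad b=w_0(\phi_j+a)-w_0(\phi_j),\qquad ab=\sigma^2.
\]
Since $w_0$ is continuous and strictly increasing, $a,b\to0$. For a solution starting from $z_0$, put
\[
f_j(x,\tau)=\frac{w(\phi_j+ax,t_j\tau)-w_0(\phi_j)}b.
\]

\begin{lemma}\label{lem:blowup}
The functions $f_j$ converge to $x$ smoothly on compact subsets of $\RR\times(0,\infty)$.
\end{lemma}

\begin{proof}
Write $f=f_j$, $V=f_x^{-1/2}=\sigma v/a$ and $q=\sigma^2Q$. Then $\sigma\partial_s=V\partial_x$, and \eqref{eq:Qv} and \eqref{eq:wt} become
\begin{gather}
2\sigma\alpha=\frac bV-V_x,\qquad q=\frac12VV_{xx}-\frac14V_x^2+\frac{bV_x}V+\frac14\left(a^2V^2-b^2V^{-2}\right),\label{eq:qres}\\
f_\tau=-\left((\partial_x-bf_x)^2+a^2\right)(V^2q_x).\label{eq:fres}
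\end{gather}
Let $h=\tau^{1/6}$. The estimates below hold on any given compact set once $j$ is large, with constants independent of the set.

By symmetry, $f_j(x,0)\to x$ for rational $x$, and hence locally uniformly. The function
\[
\hat f=\frac{1-\E^{-bf}}b=\frac{r_0(\phi_j)-r}{b\,r_0(\phi_j)}
\]
is increasing in $x$. By \eqref{eq:test} and Proposition \ref{prop:typeI},
\[
\left|\int_x^{x\pm h}\left(\hat f(\xi,\tau)-\hat f(\xi,0)\right)d\xi\right|\le\frac C{ab}(t_j\tau)^{1/3}=Ch^2.
\]
Monotonicity gives $|\hat f-x|\le Ch$. As $b\to0$, we also have $|f-x|\le Ch$.

It follows that every interval of length $C'h$ contains a point where $V\le2$. By \eqref{eq:qres} and the bound on $P$, we have $|V_x-b/V|\le C/h$. So $|V_x|\le C/h$ wherever $V\ge1$, and therefore $V\le C$. Also $V_x\ge-C/h$ everywhere, so
\[
Ch\ge f(x,\tau)-f(x-h,\tau)\ge\int_0^h\frac{d\xi}{(V(x,\tau)+C\xi/h)^2}.
\]
This gives $V\ge c$, and then $|V_x|\le C/h$. Since $|(V\partial_x)^pq|\le C_ph^{-p-2}$, induction in \eqref{eq:qres} gives $|\partial_x^pV|\le C_ph^{-p}$. Time derivatives are controlled by \eqref{eq:fres}.

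Every subsequence thus has a smoothly convergent subsequence. The limit satisfies \eqref{eq:fres} with $a=b=0$ and $q_x=\frac12VV_{xxx}$. By Lemma \ref{lem:Liouville} it is $x$.
\end{proof}

\subsection{The difference of two solutions}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $w_0$ be symmetric, let $w$ and $\tilde w$ be solutions starting from $z_0$, and put $g=\tilde w-w$. Integrate the linearisation of \eqref{eq:wt} along the segment from $w$ to $\tilde w$. This gives a linear equation, which we write as
\[
tg_t=\frac14D^6g+\sum_{i=1}^6\beta_iD^ig,\qquad D=t^{1/6}v\,\partial_\phi,\qquad v=w_\phi^{-1/2}.
\]
The adjoint of $D$ in $L^2(\RR/\Phi\ZZ,d\phi)$ is $-D-\beta_0$, where $\beta_0=t^{1/6}v_\phi$.

We claim that $D^n\beta_i\to0$ uniformly as $t\to0$, for $n\ge0$ and $0\le i\le6$. It suffices to check this along a sequence $(\phi_j,t_j)$. The rescaling above is affine and depends only on $w_0$, so it is the same for both solutions. By Lemma \ref{lem:blowup} both rescaled solutions converge smoothly to $x$. At $\tau=1$, the operator on the right therefore converges, with all derivatives of its coefficients, to the linearisation of \eqref{eq:fres} at $a=b=0$, $f=x$. This linearisation is $\frac14\partial_x^6$. Since $D=V\partial_x$ and $\beta_0=V_x$ at $\tau=1$, and $V\to1$ smoothly, the claim follows.

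Integration by parts now gives, as $t\to0$,
\[
\frac t2\frac d{dt}\vn g_2^2\le-\frac14\vn{D^3g}_2^2+o(1)\sum_{i=0}^3\vn{D^ig}_2^2.
\]
For small $t$ it also gives $\vn{D^ig}_2^2\le\vn{D^{i-1}g}_2(\vn{D^{i+1}g}_2+\vn{D^ig}_2)$ for $i=1,2$. So the sum is at most $C(\vn g_2^2+\vn{D^3g}_2^2)$, and $t\frac d{dt}\vn g_2^2\le\frac16\vn g_2^2$ for small $t$. Thus $t^{-1/6}\vn g_2^2$ is nonincreasing near $t=0$. On the other hand $\vn g_2^2\le Ct^{1/3}$, by \eqref{eq:L2w} and Proposition \ref{prop:typeI}. Hence $g=0$ for small $t$, and then for all $t$ by uniqueness for smooth data.

If $X_0$ is admissible and $C^3$, then $w_0'$ is continuous and positive, so $b/a-w_0'(\phi_j)\to0$. Lemma \ref{lem:blowup} gives $(a/b)\,w_\phi(\phi_j,t_j)\to1$. So $w(t)\to w_0$ in $C^1$, which is $C^3$ convergence in the Euclidean arc length parametrisation.

Finally, for any spiral $z_0$ let $\Delta(z_0)$ be the supremum of $\vn{z(t)-\tilde z(t)}$ over $0<t\le1$ and all pairs of solutions starting from $z_0$. By Proposition \ref{prop:limit}, $\Delta$ is upper semicontinuous. The set on which uniqueness holds is $\bigcap_n\{\Delta<1/n\}$, which is therefore a $G_\delta$. It contains the smooth admissible curves, so it is dense. Continuous dependence at its points follows from Proposition \ref{prop:limit}, since there the subsequential limit is unique.
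\end{proof}

\begin{remark}
Injectivity cannot simply be deleted from the hypotheses of Theorem \ref{thm:exist}. Traverse once, in order, the circles of curvature $j\in\ZZ$ tangent to the real axis at the origin. This gives a $C^{1,1}$ curve in $\CC\PP^1$ with nondecreasing curvature. It is periodic under the parabolic map $L:1/z\mapsto1/z-i/2$, whose fixed point it passes through. By \cite[Lemma 3]{AW} there is no smooth admissible $L$-cocompact curve, and so no $L$-cocompact solution. We have not settled existence for the curves in $\cS$ which contain a full circle.
\end{remark}

\begin{remark}
Uniqueness remains open for particular spirals outside the symmetric class, such as piecewise circular ones. By Proposition \ref{prop:log} the scale-invariant bounds fail for these, so the blow-up argument does not apply. We also do not know the best power of the logarithm in \eqref{eq:univ}.
\end{remark}

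\end{document}
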